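\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal space-time approximation rates\\ of deep neural networks for high-dimensional\\ partial differential equations}
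\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deep artificial neural networks (ANNs) can approximate solutions of Kolmogorov partial differential equations (PDEs) without the curse of dimensionality, provided that they can approximate the coefficients. The known bounds, however, lose a large power of the accuracy in passing from the coefficients to the solution. If ANNs with $O(d^\kappa\delta^{-\kappa})$ parameters approximate the drift and the initial value with accuracy $\delta$, then Hornung, Jentzen, and Salimova obtain a space-time $L^p$-error $\eps$ with $O(d^c\eps^{-(18+8\kappa)})$ parameters. In this article we determine the optimal exponent under their hypotheses: it is $\kappa$. These hypotheses force $\kappa\ge2$. For $\kappa>2$ we show that $O(d^c\eps^{-\kappa})$ parameters suffice and that $\eps^{-\kappa}$ cannot be replaced by any function of smaller order, even for the heat equation. One additional logarithm gives a weighted uniform estimate on all of $[0,T]\times\R^d$. The upper bounds extend to semilinear PDEs and, at the price of two powers of the accuracy in the size of the ANNs for the diffusion coefficient, to state-dependent diffusions.
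\end{abstract}

\tableofcontents

\section{Introduction}

The cost of grid-based methods for a partial differential equation (PDE) grows exponentially in the number $d$ of space variables. As far as expressive power is concerned, deep artificial neural networks (ANNs) avoid this curse of dimensionality for several classes of parabolic PDEs. If the coefficients can be approximated by ANNs whose size is polynomial in $d$ and in the reciprocal of the accuracy, then so can the solution.

At a fixed time and in the $L^p$-sense such results are available for Black--Scholes PDEs \cite{GHJW}, for Kolmogorov PDEs with nonlinear drift \cite{JSW,GJS}, for semilinear heat equations \cite{HJKN}, and for semilinear PDEs with Lipschitz drift and diffusion \cite{CHW,NN}; see also \cite{MS} for residual networks. Uniform estimates at a fixed time were proved in \cite{GGJKS} for constant coefficients. Space-time $L^p$-estimates are due to Hornung, Jentzen \& Salimova \cite{HJS} for Kolmogorov PDEs and to Ackermann et al.\ \cite{AJKP} for semilinear heat equations.

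For PDEs with nonlinear drift the explicit exponents in this literature are much larger than those assumed for the coefficients. In \cite[Theorem~4.13]{HJS} coefficient ANNs of size $\delta^{-\kappa}$ lead to solution ANNs of size $\eps^{-(18+8\kappa)}$. At a fixed time, Grohs, Jentzen \& Salimova \cite[Theorem~1.1]{GJS} obtain $\eps^{-(\mathfrak e+6)}$ from initial value ANNs of size $\delta^{-\mathfrak e}$ and drift ANNs of size $\delta^{-\mathfrak e/2}$. This article shows that no loss occurs once the exponent exceeds $2$. The main result is Theorem~\ref{thm:main} in Subsection~\ref{sub:main}, and Theorem~\ref{thm:intro} below is its special case for the PDEs of \cite{HJS}.

We use the ANNs and the parameter count of \cite{HJS}. An ANN $\Phi$ with layer dimensions $(l_0,\dots,l_D)$ is a tuple of affine maps $\Lambda_k\colon\R^{l_{k-1}}\to\R^{l_k}$, $k=1,\dots,D$. Its realization $\cR(\Phi)\colon\R^{l_0}\to\R^{l_D}$ is the composition of these maps, with the rectifier $z\mapsto z_+=\max\{z,0\}$ applied componentwise after each map except the last. Its number of parameters is $\cP(\Phi)=\sum_{k=1}^Dl_k(l_{k-1}+1)$. By $\|\cdot\|$ we denote the Euclidean norm of vectors and the Frobenius norm of matrices.

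\begin{theorem}\label{thm:intro}
Let $T,\eta\in(0,\infty)$, $\kappa,p\in[2,\infty)$, $\alpha\in(2,\infty)$. For every $d\in\N$ let $A_d\in\R^{d\times d}$ be symmetric and positive semidefinite, let $\mu_d\colon\R^d\to\R^d$ and $g_d\colon\R^d\to\R$ be functions, and let $\nu_d$ be a Borel measure on $[0,T]\times\R^d$ with
\begin{equation}
\textstyle\max\big\{1,\ \nu_d([0,T]\times\R^d),\ \int\|x\|^{4p\kappa}\,\nu_d(dt,dx)\big\}\le(\eta d^\eta)^p .
\end{equation}
Assume that for all $d\in\N$, $\delta\in(0,1]$ there exist ANNs $\mathfrak m,\mathfrak g$ such that for all $x,y\in\R^d$ it holds that
\begin{gather}
\max\{\cP(\mathfrak m),\cP(\mathfrak g)\}\le\kappa d^\kappa\delta^{-\alpha},\qquad |g_d(x)|+\Trace(A_d)\le\kappa d^\kappa(1+\|x\|^\kappa),\\
\|\mu_d(x)-\mu_d(y)\|\le\kappa\|x-y\|,\qquad\|\cR(\mathfrak m)(x)\|\le\kappa(d^\kappa+\|x\|),\\
|\cR(\mathfrak g)(x)-\cR(\mathfrak g)(y)|\le\kappa d^\kappa(1+\|x\|^\kappa+\|y\|^\kappa)\|x-y\|,\label{eq:introlip}\\
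\max\{\|\mu_d(x)-\cR(\mathfrak m)(x)\|,|g_d(x)-\cR(\mathfrak g)(x)|\}\le\delta\kappa d^\kappa(1+\|x\|^\kappa).
\end{gather}
Let $u_d\in C([0,T]\times\R^d,\R)$ be the at most polynomially growing viscosity solution of
\begin{equation}
\partial_tu_d=\langle\mu_d,\nabla_xu_d\rangle+\Trace(A_d\Hess_xu_d),\qquad u_d(0,\cdot)=g_d .
\end{equation}
Then there exists $C\in\R$ such that for all $d\in\N$, $\eps\in(0,1]$
\begin{enumerate}[(i)]
\item there exists an ANN $\mathfrak u$ with
\[
\cP(\mathfrak u)\le Cd^{2+\kappa+\alpha(2\kappa^2+2\kappa+\eta)}\eps^{-\alpha}\qquad\text{and}\qquad\|u_d-\cR(\mathfrak u)\|_{L^p(\nu_d)}\le\eps,
\]
\item there exists an ANN $\mathfrak v$ with $\cP(\mathfrak v)\le Cd^{5+\kappa}\eps^{-\alpha}\ln(e/\eps)$ such that for all $(t,x)\in[0,T]\times\R^d$ it holds that
\[
\textstyle|u_d(t,x)-\cR(\mathfrak v)(t,x)|\le\eps\big(\kappa d^\kappa+\sum_{i=1}^d|x_i|\big)^{2\kappa+2}.
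\]
\end{enumerate}
\end{theorem}

For $\alpha=\kappa$ these are the hypotheses of \cite[Theorem~4.13]{HJS}. That theorem is stated for $\kappa>0$, but every ANN has at least two parameters, so its hypotheses with $d=\delta=1$ force $\kappa\ge2$. For $\kappa>2$ item~(i) thus replaces $\eps^{-(18+8\kappa)}$ by $\eps^{-\kappa}$, and it also has a smaller exponent of $d$. For $\kappa=2$ it applies with every $\alpha>2$. Item~(ii) gives in particular the uniform error $\eps$ on every region $[0,T]\times[a,b]^d$ with $O(d^c\eps^{-\alpha}\ln(e/\eps))$ parameters for some $c$.

The next theorem shows that these rates are optimal. For $\alpha>0$ we call a sequence $g_d\colon\R^d\to[-1,1]$, $d\in\N$, \emph{$\alpha$-admissible} if for all $d\in\N$, $\delta\in(0,1]$ there is an ANN with at most $2d\delta^{-\alpha}$ parameters whose realization is $1$-Lipschitz and differs from $g_d$ by at most $\delta$ on $\R^d$. For such a sequence let $u_d$ be the bounded solution of $\partial_tu_d=\Delta_xu_d$, $u_d(0,\cdot)=g_d$, and let $\mathcal N_d(\eps,\nu)$ be the least number of parameters of an ANN $\mathfrak u$ with $\|u_d-\cR(\mathfrak u)\|_{L^p(\nu)}\le\eps$.

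\begin{theorem}\label{thm:lower}
Let $T,\alpha\in(0,\infty)$, $p\in[1,\infty)$.
\begin{enumerate}[(i)]
\item Let $\psi\colon(0,1]\to(0,\infty)$ satisfy $\lim_{\eps\to0}\eps^\alpha\psi(\eps)=0$. Then there exist an $\alpha$-admissible sequence and $t_d\in(0,T]$, $d\in\N$, such that, with $\nu_d$ the uniform distribution on $[0,t_d]\times[0,1]^d$, there is no $c\in\R$ with $\mathcal N_d(\eps,\nu_d)\le cd^c\psi(\eps)$ for all $d,\eps$.
\item There exists an $\alpha$-admissible sequence such that, with $\nu_d$ the Lebesgue measure on $[0,T]\times[0,1]^d$, there are no $c\in\R$, $\gamma<\alpha$ with $\mathcal N_d(\eps,\nu_d)\le cd^c\eps^{-\gamma}$ for all $d,\eps$.
\end{enumerate}
\end{theorem}

For $\alpha=\kappa\ge2$ these data satisfy the hypotheses of \cite[Theorem~4.13]{HJS} with zero drift, the identity matrix as $A_d$, and $\eta=2\kappa+T$. Hence, for every $\kappa$ which that theorem allows, the infimum of the achievable exponents of $\eps^{-1}$ equals $\kappa$, both in the $L^p$-sense and in the uniform sense. For $\kappa>2$ the $L^p$-bound has exactly the optimal order in $\eps$.

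Theorem~\ref{thm:main} gives the same upper bounds for the semilinear PDEs \eqref{eq:pde} below, in which the diffusion coefficient may depend on the state and may be degenerate. The ANNs for the diffusion coefficient are then required to have size $\delta^{-(\alpha-2)}$. Leaky rectifier and softplus activations are covered as well (Remark~\ref{rem:act}).

\begin{example}
Let $f\colon\R\to\R$ be Lipschitz continuous and consider
\[
\textstyle\partial_tu_d=\sum_{i=1}^d\big(|x_i|\,\partial_{x_i}u_d+\tfrac12x_i^2\,\partial^2_{x_i}u_d\big)+f(u_d),\qquad u_d(0,x)=\max_i x_i .
\]
The drift, the diffusion, and the initial value are realizations of ANNs of size polynomial in $d$. Interpolating $f$ with mesh size of order $\delta$ on an interval of length of order $1/\delta$, and extending by constants, gives an error of at most $\delta(1+|v|)^2$ with $O(\delta^{-2})$ parameters. So Theorem~\ref{thm:main} applies with every $\alpha>2$. It yields the uniform error $\eps$ on $[0,T]\times[0,1]^d$ with $O(d^c\eps^{-\alpha})$ parameters, where $c$ depends on $\alpha$.
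\end{example}

As in \cite{GHJW,JSW,HJKN}, the proofs realize a Monte Carlo scheme as a random ANN and then fix a good outcome. The gain comes from using the accurate coefficient ANNs only rarely, which is the multilevel principle of Heinrich \cite{Heinrich} and Giles \cite{Giles}. The closest earlier work in this respect is by Jacot. He showed in \cite{Jacot1} that circuit size exponents above $2$ survive averaging, and in \cite{Jacot2} that a path of a stochastic differential equation (SDE) with additive noise can be computed, in this regime, at the cost of one drift evaluation.

The scheme in Section~\ref{sec:sde} is Jacot's multilevel Euler--Maruyama method. We need a different analysis of it, because our drift approximations need not be uniformly Lipschitz, their errors grow superlinearly in $x$, and all moments are required. We insert this scheme into a multilevel Picard iteration \cite{EHJK,HJKNW} in which the accuracy of the coefficients also depends on the level. Samples are evaluated one after another, and time enters only through on/off gates. The size of the ANN is therefore linear in the work of the scheme, with no logarithmic loss.

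The uniform estimate combines Adleman's union bound argument \cite{Adleman} with a median over several grids, a device used in \cite{LSYZ,Siegel}. The lower bound combines bit extraction \cite{BMM} with the counting of sign patterns \cite{Warren,GJ}.

Three questions are left open. We do not know whether the logarithm in the uniform estimate is needed, nor whether the two additional powers for a state-dependent diffusion are needed. For coefficients with exponent $\alpha<2$, a case which the single constant $\kappa$ in \cite{HJS} does not distinguish from $\alpha=2$, we only locate the optimal exponent in $[\alpha,2]$. Our results count parameters and do not bound their magnitudes.

The article is organized as follows. Section~\ref{sec:sde} contains strong error estimates for the SDE scheme, and Section~\ref{sec:pde} contains error estimates for the resulting Picard approximations. In Section~\ref{sec:ann} we turn these into ANNs and prove Theorems~\ref{thm:main} and~\ref{thm:intro}. In Section~\ref{sec:lower} we prove Theorem~\ref{thm:lower}.

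\section{Multilevel approximations for stochastic differential equations (SDEs)}\label{sec:sde}

The aim of this section is Proposition~\ref{prop:euler}, a strong error estimate for an Euler scheme which seldom evaluates the accurate drift approximations. The following setting is in force in Sections~\ref{sec:sde}--\ref{sec:ann}.

\begin{setting}\label{set}
Let $T>0$, $L,r\ge1$, $\beta\ge2$, $\alpha>2$, and $\rho=r\beta$. Let $d\in\N$, $R,S\ge1$, and $w(x)=R+\|x\|$ for $x\in\R^d$. Let $\mu\colon\R^d\to\R^d$, $\sigma\colon\R^d\to\R^{d\times d}$, $g\colon\R^d\to\R$, and $f\colon\R^d\times\R\to\R$ be functions. For $\delta\in(0,1]$ let $\mu_\delta,g_\delta,f_\delta$ be realizations of ANNs with at most $S\delta^{-\alpha}$ parameters, and let $\sigma_\delta$ be the realization of an ANN with at most $S\delta^{-(\alpha-2)}$ parameters. Assume for all $x,y\in\R^d$, $v,v'\in\R$, $\delta\in(0,1]$ that
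\begin{gather}
\max\{\|\mu(x)-\mu(y)\|,\|\sigma(x)-\sigma(y)\|\}\le L\|x-y\|,\\
\max\{|g(x)-g(y)|,|f(x,v)-f(y,v)|\}\le(w(x)+w(y))^r\|x-y\|,\\
\max\{\|\mu_\delta(x)\|,\|\sigma_\delta(x)\|\}\le Lw(x),\qquad\max\{|g(x)|,|f(x,0)|\}\le w(x)^r,\label{eq:growth}\\
\max\{\|\mu(x)-\mu_\delta(x)\|,\|\sigma(x)-\sigma_\delta(x)\|,|g(x)-g_\delta(x)|\}\le\delta w(x)^r,\label{eq:approx}\\
|f(x,v)-f_\delta(x,v)|\le\delta(w(x)^r+|v|)^\beta,\qquad|f_\delta(x,v)-f_\delta(x,v')|\le L|v-v'|.
\end{gather}
\end{setting}

Letting $\delta\to0$ shows that $\|\mu\|,\|\sigma\|\le Lw$ and that $f$ is $L$-Lipschitz in $v$. We write $\|Z\|_q=(\E\|Z\|^q)^{1/q}$. The letter $C$ denotes constants which depend only on $T,L,r,\beta,\alpha$ and on the moment exponent in use. They never depend on $d$, $R$, or $S$.

\subsection{A priori moment bounds}

Let $W$ be a standard Brownian motion in $\R^d$. For every $q\ge2$ there is a constant $c_q$, independent of $d$, with the following two properties. For every predictable $\R^{d\times d}$-valued process $Z$ the Burkholder--Davis--Gundy inequality (see \cite{DZ}) gives
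\begin{equation}\label{eq:bdg}
\textstyle\big\|\int_0^tZ_s\,dW_s\big\|_q\le c_q\big(\int_0^t\|Z_s\|_q^2\,ds\big)^{1/2}.
\end{equation}
For $\R^d$-valued martingale differences $D_i$, with $\E_i$ the conditional expectation given the past, the Rosenthal--Burkholder inequality \cite[Theorem~4.1]{Pinelis} gives
\begin{equation}\label{eq:ros}
\textstyle\big\|\sum_iD_i\big\|_q\le c_q\Big[\big(\sum_i\big\|\E_i\|D_i\|^2\big\|_{q/2}\big)^{1/2}+\big(\sum_i\|D_i\|_q^q\big)^{1/q}\Big].
\end{equation}
Let $X^x$ be the solution of $X^x_t=x+\int_0^t\mu(X^x_s)\,ds+\int_0^t\sigma(X^x_s)\,dW_s$. The usual combination of \eqref{eq:bdg} with Gronwall's inequality shows for all $q\ge2$, $s,t\in[0,T]$, $x,y\in\R^d$ that
\begin{equation}\label{eq:sde}
\begin{gathered}
\|w(X^x_t)\|_q\le Cw(x),\qquad\|X^x_t-X^x_s\|_q\le Cw(x)|t-s|^{1/2},\\
\|X^x_t-X^y_t\|_q\le C\|x-y\|.
\end{gathered}
\end{equation}

\subsection{Strong error estimates for multilevel Euler--Maruyama approximations}

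Let $\theta=(\alpha-2)/2$. Put $\Delta_0=\mu_1$ and $\Delta_k=\mu_{2^{-k}}-\mu_{2^{-k+1}}$ for $k\ge1$. Given $\ell\in\N_0$, let $h=T4^{-\ell}$, $t_i=ih$, and
\begin{equation}
\pi_k=\min\{1,4^{-k}2^{\theta(\ell-k)}\},\qquad k=0,\dots,\ell .
\end{equation}
Let $\xi_{i,k}$ be independent $\{0,1\}$-valued random variables, independent of $W$, with $\P(\xi_{i,k}=1)=\pi_k$. For $x\in\R^d$ define $Y_0=x$ and, for $0\le i<4^\ell$,
\begin{equation}\label{eq:scheme}
Y_{i+1}=Y_i+h\sum_{k=0}^\ell\frac{\xi_{i,k}}{\pi_k}\Delta_k(Y_i)+\sigma_{2^{-\ell}}(Y_i)(W_{t_{i+1}}-W_{t_i}).
\end{equation}
For $t\in\R$ let $\cY^\ell(t,x)=Y_{n(t)}$, where $n(t)$ is the number of $i\in\{0,\dots,4^\ell-1\}$ with $t_i<t$.

\begin{prop}\label{prop:euler}
For all $q\ge2$, $\ell\in\N_0$, $t\in[0,T]$, $x\in\R^d$ it holds that
\begin{equation}
\|w(\cY^\ell(t,x))\|_q\le Cw(x)\qquad\text{and}\qquad\|\cY^\ell(t,x)-X^x_t\|_q\le C2^{-\ell}w(x)^r .
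\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
By \eqref{eq:growth} and induction, all moments of $Y_i$ are finite. Since $\sum_{k\le\ell}\Delta_k=\mu_{2^{-\ell}}$, we have
\begin{equation}\label{eq:decomp}
Y_n=x+\sum_{i<n}\big[h\mu_{2^{-\ell}}(Y_i)+\sigma_{2^{-\ell}}(Y_i)(W_{t_{i+1}}-W_{t_i})\big]+\sum_{k=0}^\ell M^k_n,
\end{equation}
where $M^k_n=h\sum_{i<n}(\xi_{i,k}/\pi_k-1)\Delta_k(Y_i)$ is a martingale in $n$. Put
\[
H_k=h/\pi_k=T4^{-\ell}\max\{1,4^k2^{-\theta(\ell-k)}\}.
\]
Then $H_k\le T4^{k-\ell}$ and $2^{-k}H_k^{1/2}=T^{1/2}2^{-\ell}\max\{2^{-k},2^{-\theta(\ell-k)/2}\}$. Hence
\begin{equation}\label{eq:H}
\sum_{k=0}^\ell H_k^{1/2}\le C\qquad\text{and}\qquad\sum_{k=0}^\ell2^{-k}H_k^{1/2}\le C2^{-\ell}.
\end{equation}
We have $\E|\xi_{i,k}/\pi_k-1|^2\le\pi_k^{-1}$ and $\E|\xi_{i,k}/\pi_k-1|^q\le2\pi_k^{1-q}$. So the $i$-th increment of $M^k$ has conditional second moment at most $hH_k\|\Delta_k(Y_i)\|^2$ and conditional $q$-th moment at most $2hH_k^{q-1}\|\Delta_k(Y_i)\|^q$. Because $H_k\le T$, we have $H_k^{(q-1)/q}\le CH_k^{1/2}$. Thus \eqref{eq:ros} and H\"older's inequality give
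\begin{equation}\label{eq:M}
\textstyle\|M^k_n\|_q\le CH_k^{1/2}\big(h\sum_{i<n}\|\Delta_k(Y_i)\|_q^q\big)^{1/q}.
\end{equation}

We first use \eqref{eq:M} with the bound $\|\Delta_k\|\le2Lw$ from \eqref{eq:growth}. Together with \eqref{eq:decomp}, \eqref{eq:bdg}, and the first sum in \eqref{eq:H} this yields
\[
\textstyle\|w(Y_n)\|_q\le w(x)+C\big(h\sum_{i<n}\|w(Y_i)\|_q^q\big)^{1/q}.
\]
The discrete Gronwall inequality proves the first assertion, for every $q\ge2$.

Next we use \eqref{eq:M} with the bound $\|\Delta_k\|\le C2^{-k}w^r$ from \eqref{eq:growth} and \eqref{eq:approx}. The first assertion with exponent $qr$ and the second sum in \eqref{eq:H} give $\sum_k\|M^k_n\|_q\le C2^{-\ell}w(x)^r$. Let $e_i=\|X^x_{t_i}-Y_i\|_q$. For $s\in[t_i,t_{i+1}]$ we obtain from \eqref{eq:sde} and \eqref{eq:approx} that
\[
\|\mu(X^x_s)-\mu_{2^{-\ell}}(Y_i)\|_q\le L\|X^x_s-X^x_{t_i}\|_q+Le_i+2^{-\ell}\|w(Y_i)^r\|_q\le Le_i+C2^{-\ell}w(x)^r,
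\]
and the same holds for $\sigma$. Subtracting \eqref{eq:decomp} from the equation for $X^x_{t_n}$ and using \eqref{eq:bdg} therefore shows that
\[
\textstyle e_n\le C2^{-\ell}w(x)^r+C\big(h\sum_{i<n}e_i^q\big)^{1/q}.
\]
Hence $e_n\le C2^{-\ell}w(x)^r$. Since $|t_{n(t)}-t|\le h$, the second assertion follows from \eqref{eq:sde}.
\end{proof}

\section{Multilevel approximations for partial differential equations (PDEs)}\label{sec:pde}

In this section we use Proposition~\ref{prop:euler} to construct random approximations of the solution of
\begin{equation}\label{eq:pde}
\partial_tu=\langle\mu,\nabla_xu\rangle+\tfrac12\Trace(\sigma\sigma^*\Hess_xu)+f(x,u),\qquad u(0,\cdot)=g .
\end{equation}
Their error is estimated in Proposition~\ref{prop:mlp}, which also needs the regularity estimates in Lemma~\ref{lem:reg}.

\subsection{The Feynman--Kac formula and regularity estimates}

The following is a special case of \cite[Theorem~1.1]{BHJ}, after reversing time.

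\begin{prop}\label{prop:fk}
In Setting~\ref{set} equation \eqref{eq:pde} has a unique at most polynomially growing viscosity solution $u\in C([0,T]\times\R^d,\R)$. It satisfies $u=\Theta u$, where
\begin{equation}
(\Theta v)(t,x)=\E[g(X^x_t)]+\int_0^t\E\big[f(X^x_s,v(t-s,X^x_s))\big]\,ds .
\end{equation}
\end{prop}

\begin{lemma}\label{lem:reg}
For all $s,t\in[0,T]$, $x,y\in\R^d$ it holds that $|u(t,x)|\le Cw(x)^r$,
\begin{gather*}
|u(t,x)-u(t,y)|\le C(w(x)+w(y))^r\|x-y\|,\\
|u(t,x)-u(s,x)|\le Cw(x)^{r+1}|t-s|^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Suppose that a continuous function $v$ satisfies the first two estimates with $a(t)$ in place of $C$. By \eqref{eq:sde} and the Cauchy--Schwarz inequality, $\Theta v$ satisfies them with $C(1+\int_0^ta(s)\,ds)$. Hence all iterates $\Theta^k0$ satisfy them with $a(t)=Ce^{Ct}$. As $u$ grows at most polynomially, there are $c,\gamma\ge2$, possibly depending on $d$, such that induction gives $|(\Theta^k0-u)(t,x)|\le c\,(ct)^kw(x)^\gamma/k!$. So the iterates converge pointwise to $u$, and the first two estimates follow.

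For $s<t$ the Markov property shows that
\[
u(t,x)-u(s,x)=\E[u(s,X^x_{t-s})-u(s,x)]+\int_0^{t-s}\E\big[f(X^x_z,u(t-z,X^x_z))\big]\,dz .
\]
The first two estimates and \eqref{eq:sde} now imply the third.
\end{proof}

\subsection{Error estimates for multilevel Picard approximations}

Let $b\in\N$ and $B=2^b$; we choose $b$ in Proposition~\ref{prop:cost}. Put $M_i=(2B)^{2i}$. We define jointly measurable random fields $U_n$ on $\R\times\R^d$ recursively, starting from $U_0=0$.

Suppose that $U_0,\dots,U_{n-1}$ have been defined. On a product space take a Brownian motion $W$, a random variable $\tau$ which is uniformly distributed on $[0,T]$, one family $(\xi_{i,k})$ for each of the levels $\ell=bj$, $0\le j<n$, and copies of $U_0,\dots,U_{n-1}$, all of them independent. Let $\cY_j=\cY^{bj}$, driven by this $W$ for every $j$. Put $Z_{-1}=0$ and
\begin{equation}\label{eq:Z}
Z_j(t,x)=g_{B^{-j}}(\cY_j(t,x))+T\one_{\{\tau<t\}}f_{B^{-j}}\big(\cY_j(\tau,x),U_j(t-\tau,\cY_j(\tau,x))\big).
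\end{equation}
Let $D_{j,m}$ be independent random fields such that $D_{j,m}$ is a copy of $Z_j-Z_{j-1}$, and let
\begin{equation}\label{eq:U}
U_n=\sum_{j=0}^{n-1}\frac1{M_{n-j}}\sum_{m=1}^{M_{n-j}}D_{j,m}.
\end{equation}

\begin{prop}\label{prop:mlp}
Let $p\ge2$. Then there is a constant $C_B$, depending only on $B,T,L,r,\beta,\alpha,p$, such that for all $n\in\N_0$, $t\in[0,T]$, $x\in\R^d$ it holds that
\begin{equation}
\|U_n(t,x)-u(t,x)\|_p\le C_BB^{-n}w(x)^\rho .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:mlp}]
We prove by induction on $n$ that for all $t\in[0,T]$, $x\in\R^d$
\begin{equation}\label{eq:ind}
\|U_n(t,x)-u(t,x)\|_p\le AB^{-n}e^{\lambda t}w(x)^\rho,\qquad\text{where }\lambda=A^p,
\end{equation}
with a constant $A$ to be chosen. Let
\[
Z(t,x)=g(X^x_t)+T\one_{\{\tau<t\}}f(X^x_\tau,u(t-\tau,X^x_\tau)).
\]
Proposition~\ref{prop:fk} gives $\E Z=u$, and Lemma~\ref{lem:reg} gives $\|Z(t,x)\|_p\le Cw(x)^\rho$.

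Assume \eqref{eq:ind} for an index $j\ge0$, and put $\delta=B^{-j}$ and
\[
\mathcal E(y,y')=\delta w(y)^\rho+(w(y)+w(y'))^r\|y-y'\|.
\]
Setting~\ref{set} gives $|g_\delta(y)-g(y')|\le\mathcal E(y,y')$. Inserting $f_\delta(y,u(s,y))$ and $f(y,u(s,y))$ and using Lemma~\ref{lem:reg}, we also get
\[
|f_\delta(y,v)-f(y',u(s,y'))|\le L|v-u(s,y)|+C\mathcal E(y,y').
\]
Proposition~\ref{prop:euler}, \eqref{eq:sde}, H\"older's inequality, and $\rho\ge2r$ show for all $s\in[0,T]$ that $\|\mathcal E(\cY_j(s,x),X^x_s)\|_p\le C\delta w(x)^\rho$. Moreover, $U_j$, $\tau$, and $\cY_j$ are independent, so that
\begin{align*}
\E\big[\one_{\{\tau<t\}}|(U_j-u)(t-\tau,\cY_j(\tau,x))|^p\big]
&\le\frac1T\int_0^t(A\delta e^{\lambda(t-s)})^p\,\E[w(\cY_j(s,x))^{\rho p}]\,ds\\
&\le C\frac{A^p}{\lambda}\big(\delta e^{\lambda t}w(x)^\rho\big)^p .
\end{align*}
Since $\lambda=A^p$, there is a constant $C_0$, independent of $A$, $B$, and $j$, with
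\begin{equation}\label{eq:Zj}
\|Z_j(t,x)-Z(t,x)\|_p\le C_0B^{-j}e^{\lambda t}w(x)^\rho .
\end{equation}
We take $C_0$ so large that $\|Z(t,x)\|_p\le C_0w(x)^\rho$. Then \eqref{eq:Zj} holds for $j=-1$ too, and \eqref{eq:ind} holds for $n=0$ if $A\ge C_0$.

Now assume \eqref{eq:ind} for all indices below $n$. By telescoping, $\E U_n=\E Z_{n-1}$. By \eqref{eq:ros}, an average of $M$ independent copies of a random variable $\zeta$ deviates from $\E\zeta$ by at most $4c_pM^{-1/2}\|\zeta\|_p$ in $L^p$. By \eqref{eq:Zj}, $\|(Z_j-Z_{j-1})(t,x)\|_p\le2C_0B^{1-j}e^{\lambda t}w(x)^\rho$. Therefore
\[
\frac{\|U_n(t,x)-u(t,x)\|_p}{e^{\lambda t}w(x)^\rho}\le C_0B^{1-n}+8c_pC_0\sum_{j=0}^{n-1}\frac{B^{1-j}}{(2B)^{n-j}}\le(1+8c_p)C_0B^{1-n}.
\]
The choice $A=(1+8c_p)C_0B$ closes the induction, and we may take $C_B=Ae^{\lambda T}$.
\end{proof}

\section{Deep artificial neural network (ANN) approximations for PDEs}\label{sec:ann}

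In this section we prove the main result, Theorem~\ref{thm:main}. Lemma~\ref{lem:prog} bounds the size of ANNs which run sequential computations. We use it in Proposition~\ref{prop:cost} to bound the expected size of $U_n$, and we then combine this bound with Proposition~\ref{prop:mlp}.

\subsection{Sequential compositions of ANNs}

\begin{definition}[Cost]
For an ANN $\Phi$ with layer dimensions $(l_0,\dots,l_D)$ let $\cC(\Phi)=\sum_{k=1}^D(l_k+d)(l_{k-1}+d)$. For a function $F$ between Euclidean spaces let $\cost(F)\in\N\cup\{\infty\}$ be the least $c$ for which there are ANNs $\Phi_1,\Phi_2,\dots$ with $\cC(\Phi_i)\le c$ such that, for every $z$, we have $\cR(\Phi_i)(z)=F(z)$ for all sufficiently large $i$. A random field $U$ has \emph{expected cost at most $c$} if there is a random variable $\mathcal K$ with $\E\mathcal K\le c$ and $\cost(U(\cdot,\omega))\le\mathcal K(\omega)$ for all $\omega$.
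\end{definition}

Note that $\max\{d^2,\cP(\Phi)\}\le\cC(\Phi)\le4d^2\cP(\Phi)$. We use the following elementary functions.
\begin{itemize}
\item The maximum and the minimum of two numbers, and the clipping function $\chi(z,a)=(z+a)_+-(z-a)_+-a$, are realized by ANNs with $\cC\le Cd^2$. For $a\ge0$ the number $\chi(z,a)$ is the projection of $z$ onto $[-a,a]$.
\item A continuous piecewise affine function $\R\to\R$ with at most $N\ge1$ breakpoints is realized by an ANN with one hidden layer and $\cC\le Cd^2N$.
\item For $k\le d$ the gate $\Gamma(t,v)=\one_{\{t>0\}}v$, $(t,v)\in\R\times\R^k$, has $\cost(\Gamma)\le Cd^2$. Indeed, $(\chi(v_j,it_+))_{j\le k}$ is realized with layer dimensions $(k+1,2k+1,2k+1,k)$, and it equals $\Gamma(t,v)$ for large $i$.
\end{itemize}

\begin{lemma}\label{lem:prog}
Let $m,J,E\in\N$ with $E\le md$, and let $F=\Lambda'\circ G_J\circ\dots\circ G_1\circ\Lambda$. Here $\Lambda$ and $\Lambda'$ are affine maps into and from $\R^E$, the input and output dimensions of $F$ are at most $md$, and $G_j\colon\R^E\to\R^E$ has the form $G_j(z)=P_j(z,F_j(P_j'(z)))$ with affine maps $P_j,P_j'$. Then
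\begin{equation}
\textstyle\cost(F)\le27m^2\sum_{j=1}^J\cost(F_j).
\end{equation}
If $F_j=\cR(\Phi_j)$ for all $j$, then $F=\cR(\Phi)$ for an ANN $\Phi$ with $\cC(\Phi)\le27m^2\sum_j\cC(\Phi_j)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:prog}]
We begin with the second assertion. Store $z\in\R^E$ as $(z_+,(-z)_+)\in\R^{2E}$. This vector determines $z$ linearly and passes through the rectifier unchanged. If $\Phi_j$ has layer dimensions $(l_0,\dots,l_D)$, we carry the stored vector alongside its hidden layers and absorb $P_j'$ and $P_j$ into its first and last affine maps. This gives a block with layer dimensions $(2E,l_1+2E,\dots,l_{D-1}+2E,2E)$ which maps the stored form of $z$ to that of $G_j(z)$. Since $l+2E+d\le3m(l+d)$ for all $l\ge0$, the block contributes at most $9m^2\cC(\Phi_j)$. Concatenate the blocks, and add a first layer for $\Lambda$ and a last layer for $\Lambda'$. Each of these two contributes at most $9m^2d^2\le9m^2\cC(\Phi_1)$.

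For the first assertion apply this construction to the $i$-th members of sequences which represent $F_1,\dots,F_J$. For a fixed input, induction on $j$ shows that the state after $j$ blocks is exact for all large $i$.
\end{proof}

We call $F$ a \emph{program}, the coordinates of $z$ its \emph{registers}, and the maps $G_j$ its \emph{instructions}. Every program below has at most $10d$ registers, so the factor $27m^2$ is an absolute constant.

\subsection{Cost estimates for multilevel Picard approximations}

\begin{lemma}\label{lem:eulercost}
The random field $\cY^\ell$ has expected cost at most $Cd^2S2^{\alpha\ell}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:eulercost}]
Fix $\omega$, so that $\xi_{i,k}$ and the Brownian increments are constants. Use registers $t\in\R$ and $y,z\in\R^d$, and start with $y=x$. For $i=0,\dots,4^\ell-1$ do the following.
\begin{itemize}
\item Set $z$ to $\sigma_{2^{-\ell}}(y)(W_{t_{i+1}}-W_{t_i})$.
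\item For each $k$ with $\xi_{i,k}=1$ add $(h/\pi_k)\Delta_k(y)$ to $z$. This takes at most two instructions.
\item Add $\Gamma(t-t_i,z)$ to $y$.
\end{itemize}
The final value of $y$ is $\cY^\ell(t,x)$. By Lemma~\ref{lem:prog} the cost is at most $Cd^2S\sum_i(2^{(\alpha-2)\ell}+\sum_k\xi_{i,k}2^{\alpha k})$. Since $\pi_k2^{\alpha k}\le2^{2\theta k+\theta(\ell-k)}=2^{(\alpha-2)\ell}2^{-\theta(\ell-k)}$, the expectation of this bound is at most $Cd^2S4^\ell2^{(\alpha-2)\ell}$.
\end{proof}

\begin{prop}\label{prop:cost}
There exists $b\in\N$, depending only on $\alpha$, such that for all $n\in\N_0$ the random field $U_n$ has expected cost at most $6d^2SB^{\alpha n}$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
The function $U_0=0$ has cost at most $(d+1)(2d+1)\le6d^2$. Assume the claim for all indices below $n$.

For fixed $\omega$ we compute \eqref{eq:U} by one program. It keeps $(t,x)$ and an accumulator, and it evaluates the samples one after another in $d+1$ further registers. By \eqref{eq:Z}, one copy of $Z_j$ takes two calls of $\cY_j$ and one call each of $g_{B^{-j}}$, $U_j$, $f_{B^{-j}}$, and $\Gamma$. By Lemma~\ref{lem:eulercost} and the induction hypothesis, their expected costs add up to at most $Cd^2SB^{\alpha j}$. So Lemma~\ref{lem:prog} bounds the expected cost of $U_n$ by
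\[
C_1d^2S\sum_{j=0}^{n-1}M_{n-j}B^{\alpha j}\le C_1d^2SB^{\alpha n}\sum_{i\ge1}(4B^{2-\alpha})^i,
\]
where $C_1$ depends only on $\alpha$, and in particular not on $B$. As $\alpha>2$, we can choose $b$ so large that $C_1\sum_{i\ge1}(4B^{2-\alpha})^i\le6$.
\end{proof}

From now on $b$ is fixed in this way, so that $B$ and $C_B$ are constants of the type $C$.

\subsection{Approximation error estimates for deep ANNs}\label{sub:main}

\begin{theorem}\label{thm:main}
Assume Setting~\ref{set}, let $p\ge2$, and let $u$ be the at most polynomially growing viscosity solution of \eqref{eq:pde}. Then there exists $C\in\R$, depending only on $T,L,r,\beta,\alpha,p$, such that the following holds for all $\eps\in(0,1]$.
\begin{enumerate}[(i)]
\item For every Borel measure $\nu$ on $[0,T]\times\R^d$ with $\int w(x)^{\rho p}\,\nu(dt,dx)<\infty$ there exists an ANN $\mathfrak u$ with
\[
\cP(\mathfrak u)\le Cd^2S\eps^{-\alpha}\qquad\text{and}\qquad\|u-\cR(\mathfrak u)\|_{L^p(\nu)}\le\eps\|w^\rho\|_{L^p(\nu)}.
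\]
\item There exists an ANN $\mathfrak v$ with $\cP(\mathfrak v)\le Cd^5S\eps^{-\alpha}\ln(e/\eps)$ such that for all $(t,x)\in[0,T]\times\R^d$ it holds that
\[
\textstyle|u(t,x)-\cR(\mathfrak v)(t,x)|\le\eps\big(R+\sum_{i=1}^d|x_i|\big)^\rho .
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Item (i).} We may assume that $\nu\ne0$. Note that $\nu$ is finite, since $w\ge1$. Let $n\in\N_0$ be minimal with $6C_BB^{-n}\le\eps$, so that $B^n\le C/\eps$. By Proposition~\ref{prop:mlp} and Fubini's theorem,
\[
\E\|U_n-u\|^p_{L^p(\nu)}\le\big(\tfrac\eps6\|w^\rho\|_{L^p(\nu)}\big)^p .
\]
Apply Markov's inequality to this error and to the cost bound from Proposition~\ref{prop:cost}. Each exceeds three times the bound on its expectation with probability at most $1/3$. Hence there is an outcome $U$ of $U_n$ with
\[
\cost(U)\le18d^2SB^{\alpha n}\qquad\text{and}\qquad\|U-u\|_{L^p(\nu)}\le\tfrac\eps2\|w^\rho\|_{L^p(\nu)}.
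\]
Let $\Phi_i$ be ANNs which represent $U$ as in the definition of the cost. For $a>0$ bounded convergence gives
\[
\lim_{i\to\infty}\|u-\chi(\cR(\Phi_i),a)\|_{L^p(\nu)}\le\|u-\chi(u,a)\|_{L^p(\nu)}+\|u-U\|_{L^p(\nu)}.
\]
The first term on the right tends to $0$ as $a\to\infty$. So for large $a$, and then large $i$, the function $\chi(\cR(\Phi_i),a)$ has the required accuracy. By Lemma~\ref{lem:prog} it is realized by an ANN of the required size.

\medskip
\emph{Item (ii), Step 1: approximation on a grid.} Fix $n\in\N_0$, and let $N=dB^{2n}$ and $Q=[0,T]\times[-B^n,B^n]^d$. Let $\iota$ be the coordinatewise increasing affine map of $\R^{d+1}$ which sends $[0,1]^{d+1}$ onto $Q$, and let $G=\iota(\{0,1/N,\dots,1\}^{d+1})$.

Put $\bar w(x)=R+\sum_i|x_i|\ge w(x)$. Let $\tilde w$ be the composition of $\bar w$ with the piecewise affine interpolant of $z\mapsto z^\rho$ at the nodes $2^kR$, $0\le k\le\lceil\log_2(1+dB^n)\rceil$. Then $\bar w^\rho\le\tilde w\le2^\rho\bar w^\rho$ on $Q$, and $\cost(\tilde w)\le Cd^2N$. Let $a_j(t,x)=C_BB^{-j}\tilde w(x)$. Proposition~\ref{prop:mlp} gives $\E|U_j-u|\le a_j$ on $Q$ for all $j\ge0$.

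Let $K=\lceil8B^2\ln(8|G|)\rceil\le Cd^2(n+1)$. We construct deterministic functions $V_0,\dots,V_n$ with $|V_j-u|\le2a_j$ on $G$, starting from $V_0=0$. Given $V_{j-1}$, take independent copies $U_{j,1},\dots,U_{j,K}$ of $U_j$ and put
\begin{equation}\label{eq:V}
V_j=\frac1K\sum_{k=1}^K\big[V_{j-1}+\chi(U_{j,k}-V_{j-1},2a_{j-1})\big].
\end{equation}
At a point of $G$ the $k$-th summand is the projection of $U_{j,k}$ onto a deterministic interval of length $4Ba_j$ which contains $u$. It is therefore at least as close to $u$ as $U_{j,k}$ is, and so $|\E V_j-u|\le a_j$. Hoeffding's inequality gives
\[
\P(|V_j-\E V_j|>a_j)\le2e^{-K/(8B^2)}\le1/(4|G|).
\]
Thus $|V_j-u|\le2a_j$ holds on all of $G$ with probability at least $3/4$. By Proposition~\ref{prop:cost}, $\sum_k\cost(U_{j,k})\le12Kd^2SB^{\alpha j}$ holds on an event of probability at least $1/2$. We fix an outcome with both properties.

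A single program computes $\tilde w$ and then $V_1,\dots,V_n$ in turn by \eqref{eq:V}. Besides the input it needs only a bounded number of registers. Summing a geometric series in Lemma~\ref{lem:prog} gives
\[
\cost(V_n)\le Cd^2N+CKd^2SB^{\alpha n}\le Cd^4S(n+1)B^{\alpha n}.
\]
Since $G$ is finite, there is an ANN $\Psi$ with $\cC(\Psi)\le\cost(V_n)$ which agrees with $V_n$ on $G$. In particular,
\begin{equation}\label{eq:grid}
|\cR(\Psi)-u|\le CB^{-n}\bar w^\rho\qquad\text{on }G.
\end{equation}

\emph{Item (ii), Step 2: passage to $[0,T]\times\R^d$.} Let $J=2d+3$. For $j=0,\dots,J-1$ define
\[
q_j(z)=\frac1N\sum_{i=0}^{N-1}\min\{1,(NJz-iJ-j)_+\},\qquad z\in\R.
\]
Then $q_j(z)$ lies within $1/N$ of the projection of $z$ onto $[0,1]$. It belongs to $\{0,1/N,\dots,1\}$ unless $NJz\in(iJ+j,iJ+j+1)$ for some $i$. Each $z$ is exceptional in this sense for at most one $j$.

For $y=(t,x)\in[0,T]\times\R^d$ let $y^j=(t^j,x^j)=\iota(q_j(\iota^{-1}(y)))$, where $q_j$ acts componentwise. Then $y^j\in G$ for at least $J-(d+1)=d+2$ indices $j$. Let $\bar x$ be the projection of $x$ onto $[-B^n,B^n]^d$. We have $|t-t^j|\le TB^{-2n}$ and $\sum_i|\bar x_i-x^j_i|\le2B^{-n}$, and hence $\bar w(x^j)\le3\bar w(x)$. Lemma~\ref{lem:reg} gives
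\[
|u(t,\bar x)-u(y^j)|\le CB^{-n}\bar w(x)^{r+1}.
\]
If $x\ne\bar x$, then $\bar w(x)\ge B^n$, so that $|u(t,x)-u(t,\bar x)|\le C\bar w(x)^r\le CB^{-n}\bar w(x)^{r+1}$.

Since $r+1\le\rho$, these estimates and \eqref{eq:grid} show that more than half of the $J$ numbers $\cR(\Psi)(y^j)$ lie within $CB^{-n}\bar w(x)^\rho$ of $u(y)$. The same is then true of their median.

The median is computed by a program with $J(d+1)$ calls of the functions $q_j$, with $J$ calls of $\Psi$, and with at most $J^2$ comparisons for sorting. By Lemma~\ref{lem:prog} it is the realization of an ANN $\mathfrak v$ with
\[
\cP(\mathfrak v)\le C(d^4N+d\,\cC(\Psi)+d^4)\le Cd^5S(n+1)B^{\alpha n}.
\]
Taking the least $n$ for which the error is at most $\eps\bar w^\rho$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We apply Theorem~\ref{thm:main} with $f=f_\delta=0$, $\sigma=\sigma_\delta=\sqrt{2A_d}$, and
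\[
L=\kappa,\qquad r=\kappa+1,\qquad\beta=2,\qquad R=\kappa d^\kappa,\qquad S=2\kappa d^\kappa .
\]
We have $\|\sigma\|^2=2\Trace(A_d)\le2R\le R^2$. The constant $\sigma$ is realized with layer dimensions $(d,1,d^2)$, hence with at most $4d^2\le S$ parameters. Letting $\delta\to0$ shows that $g_d$ satisfies \eqref{eq:introlip}. The remaining conditions of Setting~\ref{set} follow from $\kappa d^\kappa(1+\|x\|^\kappa)\le w(x)^r$ and $\kappa d^\kappa(1+\|x\|^\kappa+\|y\|^\kappa)\le(w(x)+w(y))^r$.

Item~(ii) is now Theorem~\ref{thm:main}(ii). Since $\rho=2\kappa+2\le4\kappa$, we have $w(x)^{\rho p}\le(2R)^{\rho p}(1+\|x\|^{4p\kappa})$. Hence $\|w^\rho\|_{L^p(\nu_d)}\le c\,d^{\kappa\rho+\eta}$ with some $c\ge1$ independent of $d$. Theorem~\ref{thm:main}(i) with the accuracy $\eps/(c\,d^{\kappa\rho+\eta})$ proves item~(i).
\end{proof}

\begin{remark}[Other activation functions]\label{rem:act}
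Theorem~\ref{thm:main} remains true if all ANNs in its hypotheses and conclusions use the activation $a(z)=\max\{z,\lambda z\}$ with $\lambda\in(0,1)$, or $a(z)=\ln(1+e^z)$. Indeed, the proof applies unchanged to ANNs in which each neuron uses either $a$ or the rectifier. In the final ANN we replace each rectifier by $(a(z)+\lambda a(-z))/(1-\lambda^2)=z_+$ in the first case, and by $a(iz)/i$ in the second. This multiplies $\cP$ by at most $4$. In the second case it changes the realization by an amount which tends to $0$ uniformly as $i\to\infty$.
\end{remark}

\section{Lower bounds for deep ANN approximations}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Lemma~\ref{lem:count} provides $n$ signs which no ANN with $\sqrt n/4$ parameters can approximately reproduce. In Proposition~\ref{prop:hard} we store these signs in an initial value whose ANN has size of order $\sqrt n$.

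\subsection{Counting sign patterns}

We use Warren's theorem \cite{Warren} in the form given in \cite{GJ}: if $M\ge P$, then $M$ real polynomials of degree at most $D$ in $P$ variables attain at most $(8eDM/P)^P$ sign vectors in $\{-1,0,1\}^M$.

\begin{lemma}\label{lem:count}
There exists $n_0\in\N$ with the following property. For all $d\in\N$, $n\ge n_0$, and $z_1,\dots,z_n\in\R^d$ there exist $s_1,\dots,s_n\in\{-1,1\}$ such that every ANN $\Phi$ with $\cR(\Phi)\colon\R^d\to\R$ and $\cP(\Phi)\le\sqrt n/4$ satisfies $s_i\cR(\Phi)(z_i)\le0$ for more than $n/4$ indices $i$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $P=\lfloor\sqrt n/4\rfloor$. The layer dimensions of such an ANN satisfy $l_1+\dots+l_D\le P$, so there are at most $2^P$ choices for them. Fix one choice. Given a point $z_i$ and a set of active neurons, the inputs of all neurons and the output are polynomials of degree at most $P$ in at most $P$ parameters. There are at most $nP2^P$ such polynomials. By induction over the layers, their signs determine the signs of all $\cR(\Phi)(z_i)$. Hence the total number of sign vectors is at most
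\[
2^P(8enP2^P)^P\le\exp\big(\tfrac{\ln2}{16}n+O(\sqrt n\ln n)\big),
\]
which is less than $e^{n/8}$ for $n\ge n_0$. By Hoeffding's inequality, a uniformly random $s\in\{-1,1\}^n$ agrees with a fixed sign vector in at least $3n/4$ places with probability at most $e^{-n/8}$. A union bound completes the proof.
\end{proof}

\subsection{Lower bounds for heat equations}

\begin{prop}\label{prop:hard}
There exists an absolute constant $c_0\ge1$ with the following property. Let $\alpha>0$, let $d\ge2\alpha$ be even, let $m\ge2$ be an integer with $n=m^d\ge n_0$, and put
\[
k=\sqrt n,\qquad a=(8d)^{-1}(c_0d^3k)^{-1/\alpha},\qquad t_*=(512d^3m^2)^{-1}.
\]
Then there exists a function $g\colon\R^d\to[-a,a]$ such that
\begin{enumerate}[(i)]
\item for every $\delta\in(0,1]$ there is an ANN with at most $2d\delta^{-\alpha}$ parameters whose realization is $1$-Lipschitz and within $\delta$ of $g$ on $\R^d$, and
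\item the function $u(t,x)=\E[g(x+\sqrt2W_t)]$ satisfies for all $t\in[0,t_*]$ and all ANNs $\Phi$ with $\cR(\Phi)\colon\R^{d+1}\to\R$ and $\cP(\Phi)\le k/4$ that
\[
\int_{[0,1]^d}|u(t,x)-\cR(\Phi)(t,x)|\,dx>\frac a{16}.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Let $s(z)$, $z\in\{0,\dots,m-1\}^d$, be the signs which Lemma~\ref{lem:count} provides for the points $z/m$. Define
\[
\lambda(y)=\min\{1,(8dm\operatorname{dist}(y,\mathbb Z/m)-1)_+\}\quad\text{for }y\in[0,1],
\]
let $\lambda=0$ elsewhere, and let $\phi(x)=\min_i\lambda(x_i)$. Put $g(x)=a\,s(\lfloor mx\rfloor)\phi(x)$ on $[0,1)^d$ and $g=0$ elsewhere. The function $\phi$ is $8dm$-Lipschitz and vanishes on the boundaries of the cells $z/m+[0,1/m]^d$. So $g$ has Lipschitz constant at most $8dma\le m^{1-d/(2\alpha)}\le1$.

We show that $g$ is the realization of an ANN with at most $c_0d^3k$ parameters. The function $\lambda$ has at most $4m$ breakpoints. On $\{\lambda>0\}$ the function $\lfloor my\rfloor$ agrees with a continuous piecewise affine function with at most $2m$ breakpoints. So a program of total cost $O(d^3m)$ computes $\phi(x)$ and, whenever $\phi(x)>0$, the integers $I,I'\in\{0,\dots,k-1\}$ whose base $m$ digits are the first and the second half of $\lfloor mx\rfloor$. Write $b_{I,I'}\in\{0,1\}$ for the corresponding value of $(1+s)/2$.

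One piecewise affine function with at most $k$ breakpoints maps $I$ to $\vartheta=\sum_{j<k}2^{-j-1}b_{I,j}$. Starting from $o=0$, execute for $j=0,\dots,k-1$ the instructions
\[
v\leftarrow\min\{1,(1+2^k(\vartheta-\tfrac12))_+\},\qquad\vartheta\leftarrow2\vartheta-v,\qquad o\leftarrow o+(v-|I'-j|)_+ .
\]
If $\phi(x)>0$, then $\vartheta$ stays in $2^{-k}\mathbb Z\cap[0,1)$. So $v=b_{I,j}$ in step $j$, and finally $o=b_{I,I'}$. Thus $a\chi(2o-1,\phi(x))=g(x)$, and this identity also holds when $\phi(x)=0$. Lemma~\ref{lem:prog} and $m\le k$ give the claimed size, which fixes $c_0$.

For $\delta<a$ we use this ANN, which has at most $c_0d^3k\le\delta^{-\alpha}$ parameters. For $\delta\ge a$ we use the zero function, which needs $d+1$ parameters. This proves item~(i).

Next let $t\le t_*$. Then $|u(t,x)-g(x)|\le8dma\sqrt{2dt}\le a/2$. Let $\Xi=[\frac1{4dm},\frac1m-\frac1{4dm}]^d$, whose volume satisfies $n|\Xi|=(1-\frac1{2d})^d\ge\frac12$. For $\xi\in\Xi$ we have $\phi(z/m+\xi)=1$, and hence $s(z)u(t,z/m+\xi)\ge a/2$ for all $z$.

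The function $x\mapsto\cR(\Phi)(t,x+\xi)$ is the realization of an ANN with at most $k/4$ parameters. By Lemma~\ref{lem:count}, $|u-\cR(\Phi)|(t,z/m+\xi)\ge a/2$ therefore holds for more than $n/4$ values of $z$. Integrating over $\xi\in\Xi$ gives an error larger than $|\Xi|\cdot\frac n4\cdot\frac a2\ge\frac a{16}$. This proves item~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For even $d\ge2\alpha$ with $2^d\ge n_0$ let $g_d$ be given by Proposition~\ref{prop:hard}, with $m$ chosen below, and let $t_d=\min\{T,t_*\}$. For the other $d$ let $g_d=0$ and $t_d=T$. The sequence $(g_d)$ is $\alpha$-admissible.

For item~(i) put $\eps_d=a/16$. Proposition~\ref{prop:hard} and Jensen's inequality give $\mathcal N_d(\eps_d,\nu_d)>k/4$. For fixed $d$ the product $k\eps_d^\alpha$ does not depend on $m$, and $\eps_d\to0$ as $m\to\infty$. We can therefore choose $m$ so large that $k/4\ge e^d\psi(\eps_d)$. Then $\mathcal N_d(\eps_d,\nu_d)>e^d\psi(\eps_d)$ for all large even $d$, which proves item~(i).

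For item~(ii) take $m=2$ and $\eps_d=t_d^{1/p}a/16$. Restricting the error integral to $t\le t_d$ gives $\mathcal N_d(\eps_d,\nu_d)>2^{d/2}/4$. On the other hand, $\eps_d^{-1}$ is at most $2^{d/(2\alpha)}$ times a polynomial in $d$. So for every $c$ and every $\gamma<\alpha$ we have $cd^c\eps_d^{-\gamma}<2^{d/2}/4$ for all large even $d$. This proves item~(ii).
\end{proof}

\end{document}
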